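\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\sequence}[2]{\left\langle #1\mid #2\right\rangle}
\newcommand{\set}[2]{\left\{ #1\mid #2\right\}}

\begin{document}

\title{Few indiscernibles from first differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Shelah proved that for every infinite $\theta$ there is a dependent theory $T$ of size $\theta$ such that, for all cardinals $\kappa$ and limit ordinals $\delta\geq\omega$, $\kappa\to(\delta)_{T,1}$ iff $\kappa\to(\delta)_{\theta}^{<\omega}$. We give a short, self-contained proof. Our theory describes the operation which takes two sequences and returns the entry of the second at the first place where they differ. One minimality argument then handles all cardinals $\kappa$ at once.
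\end{abstract}

\maketitle

\section{Introduction}

A sequence $\sequence{a_i}{i<\delta}$ in a structure is \emph{indiscernible} if the type of $(a_{i_0},\ldots,a_{i_{m-1}})$, for $i_0<\cdots<i_{m-1}$, depends only on $m$. Ramsey's theorem and compactness supply such sequences in elementary extensions. Finding one inside a prescribed set is harder. The following relation, which goes back to Grossberg and Shelah \cite[p.~208]{Sh86}, records when this can be done.

\begin{defn}
Let $T$ be a complete theory, $\kappa$ a cardinal and $\delta$ an ordinal. We write $\kappa\to(\delta)_{T,1}$ if every set of $\kappa$ elements in a model of $T$ contains a non-constant indiscernible sequence of length $\delta$.
\end{defn}

It has a well known counterpart in set theory.

\begin{defn}
A set $H\subseteq\kappa$ is \emph{homogeneous} for a coloring $\cc:[\kappa]^{<\omega}\to\theta$ if $\cc$ is constant on $[H]^m$ for each $m<\omega$. We write $\kappa\to(\delta)_{\theta}^{<\omega}$ if every such coloring has a homogeneous set of order type $\delta$.
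\end{defn}

For limit $\delta\geq\omega$ and $|T|\leq\theta$, the second relation implies the first (Proposition \ref{prop:easy}). But the second is a large cardinal property: the least $\kappa$ with $\kappa\to(\delta)_2^{<\omega}$, the Erd\H{o}s cardinal $\kappa(\delta)$, is strongly inaccessible if it exists \cite[Proposition 7.15]{Kan}.

Some theories need no large cardinals. Shelah showed that if $T$ is stable \cite{Sh90}, or just strongly dependent \cite{Sh14}, then for every $\delta$ some $\kappa$ satisfies $\kappa\to(\delta)_{T,1}$. Hanson \cite{Han} and Watson \cite{Wat} have recent results in this direction for theories with bounded $k$-splitting. The same conclusion was conjectured for all dependent theories in \cite[p.~209, Conjecture 3.3]{Sh86}. Kaplan and Shelah first gave a counterexample which works below the first inaccessible cardinal \cite{KS1}, and then proved the optimal result.

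\begin{mainthm}[Kaplan and Shelah \cite{KS2}]
For every infinite\footnote{The size of a theory is the number of formulas in its language, so it is infinite. For finite $\theta\geq2$ the partition relation is equivalent to the one for $\aleph_0$ colors, by \cite[Proposition 7.15]{Kan}.} cardinal $\theta$ there is a complete dependent theory $T$ of size $\theta$ such that, for all cardinals $\kappa$ and limit ordinals $\delta\geq\omega$,
\[
\kappa\to(\delta)_{T,1}\quad\text{iff}\quad\kappa\to(\delta)_{\theta}^{<\omega}.
\]
\end{mainthm}

The only earlier proof we know is that of \cite{KS2}. Its theory consists of discrete trees, indexed by $2^{<\omega}$, with successor, predecessor and limit functions. These trees are not locally finite, which makes quantifier elimination and type counting delicate. The sets without indiscernibles are built by induction on $\kappa$, in four cases. The inaccessible case requires a classification of ``hereditarily nearly indiscernible'' sequences and a tower of trees of types carrying auxiliary equivalence relations.

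We give a proof with a different theory, whose finite sublanguages are uniformly locally finite. There is no induction on $\kappa$, no division into cases according to $\kappa$, and no weakening of the notion of indiscernibility. Apart from compactness and the back-and-forth method, the proof uses no outside results.

\subsection{The idea of the proof}

Let $x$ be a coloring of the finite subsets of an ordinal $\alpha$, its \emph{height}. Then $x$ is determined by $x(\emptyset)$ together with the colorings
\[
x[\beta]:s\mapsto x(s\cup\{\beta\}),\qquad s\in[\beta]^{<\omega},
\]
for $\beta<\alpha$. So a coloring is a sequence of colorings of smaller height. Let $D(x,y)$ be the entry of $y$ at the first place where $x$ and $y$ differ. We take $\omega$ copies of a set of such sequences and let $D$ map pairs from each copy into the next one. Any $m$ sequences produce at most $2m$ values of $D$. This is why the structure embeds in a model of a dependent theory.

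Now $D$ turns a non-constant indiscernible sequence of colorings into another one, without raising the height of the first term. The new sequence is non-constant because the entry $x[\beta]$ remembers its position $\beta$. If the first height is as small as possible, then the colorings in the sequence must extend one another. In that situation $D$ keeps all the heights and strips one argument from the colorings. By induction on the number of arguments, the heights form a homogeneous set.

Several ingredients come from earlier work. The layers connected by definable maps are from \cite{KS1,KS2}. From \cite[Section 4]{KS2} we also take the plan of lowering the arity of a coloring once in each layer, after well-foundedness has made the levels stabilize; our $D$ plays the role of the map $H$ there. Reducing arity along a tree is the ramification method of Erd\H{o}s and Rado \cite{ER}, and choosing indiscernibles with a least possible term is familiar from Silver's work on Erd\H{o}s cardinals (see \cite{Kan}). Iterated passage from consecutive terms to smaller objects, and its connection with Erd\H{o}s cardinals, are familiar from better quasi-order theory \cite{Sh82}. One can view $D$ as a labeling of the open cones of a tree. Trees with structure on their open cones were studied by Estevan and Kaplan \cite{EK}; there the cones at each node form a separate structure, whereas here all the labels lie in one common structure. The link between dependence and the growth of the number of types over $\emptyset$ is due to Macpherson \cite{Mac}.

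\subsection{Description of the paper}

Section \ref{sec:prelim} contains a criterion for dependence and the basic lemma on first differences. In Section \ref{sec:theory} we define the theory and show that it eliminates quantifiers and is dependent. Section \ref{sec:coloring} turns a coloring without homogeneous sets into a set without indiscernibles. The Main Theorem is deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

The set of $m$-element subsets of $H$ is $[H]^m$, and the set of all finite subsets is $[H]^{<\omega}$. In a language without constants we allow the empty substructure.

\subsection*{Dependent theories}

A complete theory is \emph{dependent} (NIP) if in no model of it are there a formula $\varphi(\bar x,\bar y)$ and tuples $\bar a_i$ ($i<\omega$), $\bar b_s$ ($s\subseteq\omega$) such that $\varphi(\bar a_i,\bar b_s)$ holds iff $i\in s$. Naming constants preserves dependence, since the constants in a formula can be absorbed into $\bar y$.

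\begin{lem}\label{lem:criterion}
If the $m$-tuples of a structure $M$ realize at most $2^{O(m\log m)}$ types over $\emptyset$, then $\Th(M)$ is dependent.
\end{lem}

\begin{proof}
Suppose that $\varphi(\bar x,\bar y)$ witnesses the contrary, and let $r$ be the length of $\bar x\bar y$. For each $R\subseteq m\times m$ there are $\bar a_i,\bar b_j$ ($i,j<m$) such that $\varphi(\bar a_i,\bar b_j)$ holds iff $(i,j)\in R$. This is a first order statement, so the tuples can be found in $M$. Hence the $rm$-tuples of $M$ realize at least $2^{m^2}$ types, which is too many for large $m$.
\end{proof}

\subsection*{First differences}

We work with sets whose elements are sequences of elements of the same set.

\begin{defn}\label{def:system}
A \emph{system} is a set $W$ together with a linear order $I$ and a map $W\times I\to W$, written $(x,q)\mapsto x[q]$, such that for all distinct $x,y\in W$ there is a least $q\in I$ with $x[q]\neq y[q]$. We denote this $q$ by $\Delta(x,y)$, and we put $\Delta(x,x)=\infty$, which is greater than all of $I$. Define
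\[
D(x,y)=y[\Delta(x,y)]\quad(x\neq y),\qquad\qquad C(x,y,z)\iff\Delta(x,y)<\Delta(x,z).
\]
For $A\subseteq W$, let $D(A)=\set{D(x,y)}{x,y\in A,\ x\neq y}$.
\end{defn}

Clearly $\Delta(y,z)\geq\min\{\Delta(x,y),\Delta(x,z)\}$, with equality when $\Delta(x,y)\neq\Delta(x,z)$. We use this without comment.

Let $A\subseteq W$ be finite and non-empty, and let $b\in W\setminus A$. Call $a\in A$ \emph{nearest} to $b$ if $\Delta(a,b)$ is as large as possible. Given such an $a$, the \emph{cut} of $b$ records, for each $x\in A$, which of $<,=,>$ holds between $\Delta(a,x)$ and $\Delta(a,b)$.

\begin{lem}\label{lem:point}
Let $a\in A$ be nearest to $b$. The restrictions of $C$ and $D$ to $A\cup\{b\}$ are determined, by the same rules in every system, from their restrictions to $A$ and the following data:
\[
a,\qquad D(a,b),\qquad D(b,a),\qquad\text{the cut of }b.
\]
Moreover, $D(A\cup\{b\})=D(A)\cup\{D(a,b),D(b,a)\}$, so $|D(A)|\leq2|A|$ for all finite $A$.
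\end{lem}

\begin{proof}
Let $q=\Delta(a,b)$. As $a$ is nearest, $\Delta(b,x)=\min\{\Delta(a,x),q\}$ for all $x\in A$. Reading off the entries at this position gives
\[
D(x,b)=\begin{cases}D(x,a)&\text{if }\Delta(a,x)<q,\\ D(a,b)&\text{otherwise,}\end{cases}
\qquad
D(b,x)=\begin{cases}D(a,x)&\text{if }\Delta(a,x)\leq q,\\ D(b,a)&\text{otherwise.}\end{cases}
\]
This determines $D$ and proves the last sentence. For distinct $x,y\in A$ we have
\begin{align*}
C(b,x,y)&\iff C(a,x,y)\text{ and }\Delta(a,x)<q,\\
C(x,y,b)&\iff C(b,y,x),\\
C(x,b,y)&\iff\neg C(b,x,y),\ \neg C(b,y,x)\text{ and }D(b,x)=D(b,y).
\end{align*}
The first line follows from the formula for $\Delta(b,x)$. In the second, both sides say that $x$ and $b$ first differ from $y$ at the same position and agree with each other there. In the third, both sides say this about $x$ and $y$, with $b$ in the role of $y$. Finally, a triple $(x,y,z)$ with a repeated entry satisfies $C$ iff $x=z\neq y$.
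\end{proof}

The next system will give our basic model.

\begin{example}\label{exa:U}
Let $U$ be a countably infinite set, and fix $\chi:\Qq\to U$ all of whose fibers are dense. There are countably many functions $\Qq\to U$ which differ from $\chi$ in only finitely many places. Fix a bijection $x\mapsto\sequence{x[q]}{q\in\Qq}$ from $U$ onto the set of these functions. This makes $U$ a system with $I=\Qq$, and for all $x,u\in U$:
\begin{itemize}
\item[(U1)] the set $\set{q\in\Qq}{x[q]=u}$ is dense;
\item[(U2)] for every $q\in\Qq$ there is $y\in U$ which agrees with $x$ below $q$ and has $y[q]=u$.
\end{itemize}
\end{example}

\section{Construction of the theory}\label{sec:theory}

\subsection*{The first order theory}

Let $L=\set{P_n,C_n,D_n}{n<\omega}$, where $P_n$ is a unary predicate, $C_n$ is a ternary predicate and $D_n$ is a binary function symbol. Then $L$ is the union of the finite languages
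\[
L_k=\set{P_n}{n\leq k}\cup\set{C_n,D_n}{n<k}.
\]

\begin{defn}
For a system $W$, the $L$-structure $M(W)$ has universe $W\times\omega$. We interpret $P_n$ as $W\times\{n\}$ and $C_n$ as the copy of $C$ on $P_n$. For distinct $x,y\in W$ we put
\[
D_n\bigl((x,n),(y,n)\bigr)=\bigl(D(x,y),n+1\bigr),
\]
and on all other pairs $D_n$ returns its first argument. Let $T^0=\Th(M(U))$, where $U$ is the system from Example \ref{exa:U}.
\end{defn}

Note that neither $I$ nor $\Delta$ is part of the structure. When $n$ is clear, we identify $P_n$ with $W$.

\begin{rem}\label{rem:finite}
Any $m$ elements of $M(W)$ generate an $L_k$-substructure of size at most $3^km$. Indeed, it suffices to close under $D_0,\ldots,D_{k-1}$ once each, in this order, and by Lemma \ref{lem:point} each step at most triples the size.
\end{rem}

\subsection*{Quantifier elimination}

Let $W$ be a system, $A\subseteq W$, and $\sigma$ an injection into $U$ whose domain contains $D(A)$. Say that an injection $f:A\to U$ \emph{lies over} $\sigma$ if it preserves $C$ and $\neg C$, and $D(f(x),f(y))=\sigma(D(x,y))$ for all distinct $x,y\in A$.

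\begin{lem}\label{lem:extend}
Suppose that $A\subseteq W$ is finite, $b\in W\setminus A$, and $\sigma$ is an injection into $U$ whose domain contains $D(A\cup\{b\})$. Then every $f:A\to U$ lying over $\sigma$ extends to a map on $A\cup\{b\}$ lying over $\sigma$.
\end{lem}

\begin{proof}
We may assume $A\neq\emptyset$. Write $x'$ for $f(x)$. Let $a\in A$ be nearest to $b$, and let $q=\Delta(a,b)$. Since $f$ preserves $C$ and $\neg C$, the finite map $\Delta(a,x)\mapsto\Delta(a',x')$, for $x\in A$, is well defined and strictly increasing. We claim that it extends to a strictly increasing map sending $q$ to some $q'\in\Qq$ with
\[
a'[q']=\sigma(a[q]).
\]
If $q=\Delta(a,x)$ for some $x\in A$, then $q'=\Delta(a',x')$ works, because $a'[q']=D(x',a')=\sigma(D(x,a))=\sigma(a[q])$. Otherwise $q'$ has to be chosen in a certain non-empty open interval, and we use (U1).

By (U2), choose $b'\in U$ which agrees with $a'$ below $q'$ and has $b'[q']=\sigma(b[q])$. Since $\sigma$ is injective, $\Delta(a',b')=q'$. Hence $D(a',b')=\sigma(D(a,b))$ and $D(b',a')=\sigma(D(b,a))$.

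Suppose that $\Delta(x',b')>q'$ for some $x\in A$. Then $\Delta(a',x')=q'$, so $\Delta(a,x)=q$, and
\[
\sigma(x[q])=\sigma(D(a,x))=D(a',x')=x'[q']=b'[q']=\sigma(b[q]).
\]
Thus $\Delta(x,b)>q$, contrary to the choice of $a$. It follows that $b'\notin f(A)$ and that $a'$ is nearest to $b'$ in $f(A)$. By the choice of $q'$, the cut of $b'$ corresponds to that of $b$. So $f$ and $\sigma$ carry the data of Lemma \ref{lem:point} for $b$ to the data for $b'$. As $\sigma$ is injective, the rules in that lemma show that $f\cup\{(b,b')\}$ lies over $\sigma$.
\end{proof}

\begin{prop}\label{prop:extend}
Let $W$ be a system and let $A\subseteq B$ be finite $L_k$-substructures of $M(W)$. Every $L_k$-embedding $f:A\to M(U)$ extends to an $L_k$-embedding of $B$.
\end{prop}

\begin{proof}
First extend $f$ injectively to the elements of $B$ outside $P_0\cup\cdots\cup P_{k-1}$, respecting the predicates $P_0,\ldots,P_k$. Then treat $B\cap P_n$ for $n=k-1,\ldots,0$ in turn. Let $\sigma$ be the map already defined on $B\cap P_{n+1}$. Its domain contains $D(B\cap P_n)$, and the restriction of $f$ to $A\cap P_n$ lies over it. Add the remaining points of $B\cap P_n$ one at a time, using Lemma \ref{lem:extend}. The resulting map is an $L_k$-embedding.
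\end{proof}

\begin{cor}\label{cor:QE}\leavevmode
\begin{enumerate}
\item In $M(U)$, the quantifier free $L_k$-type of a tuple determines its $L_k$-type, and $T^0$ eliminates quantifiers.
\item For every system $W$, the structure $M(W)$ embeds in a model of $T^0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Remark \ref{rem:finite} and Proposition \ref{prop:extend} with $W=U$, the isomorphisms between finite $L_k$-substructures of $M(U)$ have the back-and-forth property. So they preserve all $L_k$-formulas. By Remark \ref{rem:finite}, only finitely many quantifier free $L_k$-types of $m$-tuples are realized in $M(U)$, so each is defined there by a single quantifier free formula. Every $L_k$-formula in $m\geq1$ variables is equivalent to a disjunction of these.

(2) By Remark \ref{rem:finite} and Proposition \ref{prop:extend} with $A=\emptyset$, every finite part of the quantifier free diagram of $M(W)$ is satisfiable in $M(U)$. Apply compactness.
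\end{proof}

\subsection*{NIP}

\begin{thm}\label{thm:NIP}
The theory $T^0$ is dependent.
\end{thm}

\begin{proof}
Every formula belongs to some $L_k$, so fix $k$. By Lemma \ref{lem:criterion} and Corollary \ref{cor:QE}(1), it is enough to describe the quantifier free $L_k$-type of an $m$-tuple from $M(U)$ using $O(m\log m)$ bits.

The tuple generates an $L_k$-substructure $B$ of size at most $3^km$. Number the elements of $B$, so that each has a name of $O(\log m)$ bits. For each $b\in B$ in turn, record which of $P_0,\ldots,P_k$ contains it, if any. If $b\in P_n$ with $n<k$, and the set $A$ of earlier elements of $B\cap P_n$ is non-empty, record also the data of Lemma \ref{lem:point}. These are three elements of $B$, namely $a$, $D_n(a,b)$ and $D_n(b,a)$, and a cut. Since $C_n$ is already known on $A$, the cut is specified by one more element and one bit: name an $x\in A$ for which $\Delta(a,x)$ is least subject to $\Delta(a,x)\geq\Delta(a,b)$, and say whether equality holds. (Such an $x$ exists because $\Delta(a,a)=\infty$.)

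Each record takes $O(\log m)$ bits, and by Lemma \ref{lem:point} the records determine the numbered structure $B$. Together with the names of the $m$ entries of the tuple, they determine its quantifier free $L_k$-type.
\end{proof}

\subsection*{Adding constants}

Let $\theta$ be an infinite cardinal and let $E=\theta\cup\{*\}$, where $*$ is a new symbol. Given any linear order $I$ with a least element, make $E$ into a system by setting $e[q]=e$ for all $q\in I$. Then $\Delta(e,e')=\min I$ and $D(e,e')=e'$ whenever $e\neq e'$, so the structure $M(E)$ does not depend on $I$.

\begin{defn}
Add to $L$ a constant for each element of $M(E)$. Let $T^\theta$ be the union of $T^0$ with the quantifier free diagram of $M(E)$.
\end{defn}

\begin{cor}\label{cor:constants}
The theory $T^\theta$ is complete, dependent and of size $\theta$. If $W$ is a system and $M(E)$ is a substructure of $M(W)$, then $M(W)$, with the constants naming $M(E)$, embeds in a model of $T^\theta$.
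\end{cor}

\begin{proof}
Consistency and the last statement follow from Corollary \ref{cor:QE}(2), completeness from Corollary \ref{cor:QE}(1), and dependence from Theorem \ref{thm:NIP}.
\end{proof}

\section{The system of a coloring}\label{sec:coloring}

\begin{assumption}\label{ass}
In this section $\theta$ is an infinite cardinal, $\delta\geq\omega$ is a limit ordinal, and $\cc:[\kappa]^{<\omega}\to\theta$ has no homogeneous set of order type $\delta$.
\end{assumption}

\subsection*{Constructing the system}

Using an injection $\theta^{<\omega}\to\theta$, let $\hat\cc(s)<\theta$ code the list of the $\cc$-colors of all initial segments of $s$, in order of length. For non-empty $t\in[\kappa]^{<\omega}$ define
\[
\cc_t:[\min t]^{<\omega}\to\theta,\qquad\cc_t(s)=\hat\cc(s\cup t).
\]
Let $X$ be the set of all these functions (different $t$ may give the same function). The \emph{height} $h(x)$ of $x\in X$ is the ordinal $\alpha<\kappa$ such that $x$ has domain $[\alpha]^{<\omega}$. Since $s$ is an initial segment of $s\cup t$ in the definition above, for every $x\in X$ and $s,s'\in[h(x)]^m$ we have
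\begin{equation}\label{eq:refine}
x(s)=x(s')\ \Longrightarrow\ \cc(s)=\cc(s').
\end{equation}

Let $W$ be the disjoint union of $X$ and $E$, and let $I=\{-1\}\cup\kappa$, with $-1$ least. For $e\in E$ put $e[q]=e$ as before. For $x\in X$ put
\[
x[q]=\begin{cases}
x(\emptyset)&\text{if }q=-1,\\
\text{the function }s\mapsto x(s\cup\{q\})\text{ on }[q]^{<\omega}&\text{if }0\leq q<h(x),\\
*&\text{if }h(x)\leq q.
\end{cases}
\]
In the middle case $x[q]\in X$, because $\cc_t[q]=\cc_{t\cup\{q\}}$.

The entries of $x\in X$ determine $x$. Indeed, $h(x)$ is the first position of $*$, we have $x(\emptyset)=x[-1]$, and $x(s)=x[\max s](s\setminus\{\max s\})$ for $s\neq\emptyset$. These entries are not all equal, which distinguishes $x$ from the elements of $E$. As $I$ is well ordered, $W$ is a system, and $M(E)$ is a substructure of $M(W)$. We regard $M(W)$ as a structure in the language of $T^\theta$.

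\begin{rem}\label{rem:position}
If $x\in X$ and $x[q]\neq*$, then the value $x[q]$ determines $q$. Either it lies in $\theta$ and $q=-1$, or it lies in $X$ and $q$ is its height.
\end{rem}

\subsection*{Analysis of indiscernibles}

In this subsection, indiscernibility refers to quantifier free formulas, which may involve the constants.

\begin{defn}
A sequence $\bar x=\sequence{x_i}{i<\delta}$ of elements of $X$ is \emph{good} if it is non-constant and, for some $n<\omega$, its copy $\sequence{(x_i,n)}{i<\delta}$ in $P_n$ is indiscernible in $M(W)$. It is \emph{minimal} if in addition $h(x_0)$ is least possible among all good sequences.
\end{defn}

The terms of a good sequence are pairwise distinct. Note that $n$ is allowed to vary in the definition of minimality.

\begin{lem}\label{lem:derive}
If $\bar x$ is good, then so is $\bar y=\sequence{D(x_{2i},x_{2i+1})}{i<\delta}$, and
\[
h(y_0)=\Delta(x_0,x_1)\leq h(x_0).
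\]
\end{lem}

\begin{proof}
Since $\delta$ is a limit, $2i+1<\delta$ for all $i<\delta$. If $\bar x$ is indiscernible in $P_n$, then $\bar y$ is indiscernible in $P_{n+1}$.

First, $y_0\neq*$. Otherwise, by indiscernibility, $D(x_i,x_{i+1})=*$ for all $i<\omega$. This gives $h(x_{i+1})\leq\Delta(x_i,x_{i+1})<h(x_i)$, an infinite decreasing sequence of ordinals.

Next suppose that $y_0=y_1$, that is, $D(x_0,x_1)=D(x_2,x_3)$. By indiscernibility,
\[
D(x_0,x_1)=D(x_3,x_4)=D(x_1,x_2).
\]
This value is not $*$, so by Remark \ref{rem:position}, $\Delta(x_0,x_1)$ and $\Delta(x_1,x_2)$ are the same position $q$. But then the displayed equation says that $x_1[q]=x_2[q]$, contradicting $q=\Delta(x_1,x_2)$.

So $\bar y$ is non-constant. Being indiscernible, it then has no term named by a constant. Hence its terms lie in $X$, and it is good.

Finally, let $q=\Delta(x_0,x_1)$. Since $y_0=x_1[q]\in X$, we have $h(y_0)=q<h(x_1)$. Below $q$ the entries of $x_0$ equal those of $x_1$, so none of them is $*$. Thus $q\leq h(x_0)$.
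\end{proof}

\begin{lem}\label{lem:minimal}
Suppose that $\bar x$ is minimal, and let $\alpha_i=h(x_i)$.
\begin{enumerate}
\item For all $i<j<\delta$, $\Delta(x_i,x_j)=\alpha_i<\alpha_j$.
\item There is a minimal $\bar z$ such that $h(z_i)=\alpha_i$ and $z_i=x_j[\alpha_i]$ for all $i<j<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:derive} and minimality, $\Delta(x_0,x_1)=\alpha_0$, so $D(x_1,x_0)=x_0[\alpha_0]=*$. By indiscernibility, $D(x_j,x_i)=*$ for all $i<j$. This means that $x_i$ has entry $*$ at position $\Delta(x_i,x_j)$ while $x_j$ does not, so $\alpha_i\leq\Delta(x_i,x_j)<\alpha_j$. Hence $x_i$ and $x_j$ already differ at $\alpha_i$, and $\Delta(x_i,x_j)=\alpha_i$.

(2) If $i<j<l$, then $\Delta(x_j,x_l)=\alpha_j>\alpha_i$ by (1). Therefore
\[
z_i=x_j[\alpha_i]=D(x_i,x_j)
\]
does not depend on the choice of $j>i$. It is an element of $X$ of height $\alpha_i$, so $\bar z$ is non-constant. Given $i_0<\cdots<i_{m-1}<\delta$, choose $j<\delta$ above them all. Then
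\[
(z_{i_0},\ldots,z_{i_{m-1}})=\bigl(D(x_{i_0},x_j),\ldots,D(x_{i_{m-1}},x_j)\bigr).
\]
So if $\bar x$ is indiscernible in $P_n$, then $\bar z$ is indiscernible in $P_{n+1}$. Thus $\bar z$ is good, and it is minimal because $h(z_0)=\alpha_0$.
\end{proof}

\begin{thm}\label{thm:nogood}
There are no good sequences.
\end{thm}

\begin{proof}
If there is one, then there is a minimal one. We show by induction on $m$ that for \emph{every} minimal $\bar x$, with heights $\alpha_i=h(x_i)$, the color
\[
x_j(\{\alpha_{i_0},\ldots,\alpha_{i_{m-1}}\})
\]
is the same for all choices of $i_0<\cdots<i_{m-1}<j<\delta$.

For $m=0$ this color is $x_j[-1]$. It does not depend on $j$, because $\Delta(x_i,x_j)>-1$ by Lemma \ref{lem:minimal}(1). For the step from $m$ to $m+1$, take $\bar z$ from Lemma \ref{lem:minimal}(2). If $i_0<\cdots<i_m<j$, then
\[
x_j(\{\alpha_{i_0},\ldots,\alpha_{i_m}\})
=x_j[\alpha_{i_m}](\{\alpha_{i_0},\ldots,\alpha_{i_{m-1}}\})
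=z_{i_m}(\{\alpha_{i_0},\ldots,\alpha_{i_{m-1}}\}).
\]
Since $\bar z$ is minimal and has the same heights as $\bar x$, the induction hypothesis applies to the right hand side.

Now fix a minimal $\bar x$ and let $H=\set{h(x_i)}{i<\delta}$. By Lemma \ref{lem:minimal}(1), $H\subseteq\kappa$ has order type $\delta$. Given $s,s'\in[H]^m$, choose $j<\delta$ with $s\cup s'\subseteq h(x_j)$. We have just shown that $x_j(s)=x_j(s')$, so $\cc(s)=\cc(s')$ by \eqref{eq:refine}. Thus $H$ is homogeneous for $\cc$, contradicting Assumption \ref{ass}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

One implication holds for every theory. We include the standard argument, as in \cite[Section 5]{KS2}.

\begin{prop}\label{prop:easy}
If $\delta\geq\omega$ is a limit ordinal, $|T|\leq\theta$ and $\kappa\to(\delta)_{\theta}^{<\omega}$, then $\kappa\to(\delta)_{T,1}$.
\end{prop}

\begin{proof}
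Let $\sequence{a_\alpha}{\alpha<\kappa}$ be distinct elements of a model of $T$. For finite $s\subseteq\kappa$, let $\bar a_s$ list the $a_\alpha$ with $\alpha\in s$ in increasing order of index. Write $s<t$ if all of $s$ lies below all of $t$. When $s<t$ have the same size and $\bar a_s,\bar a_t$ have different types, color $s\cup t$ by a formula true of $\bar a_s$ and false of $\bar a_t$. Give all other finite sets the color $0$. This uses at most $\theta$ colors, so there is a homogeneous set $H$ of order type $\delta$.

If the color of $[H]^{2m}$ were a formula $\varphi$, then for $s<t<u$ in $[H]^m$ it would be both false and true of $\bar a_t$. So that color is $0$. As $\delta$ is a limit, any $s,s'\in[H]^m$ lie below a common $t\in[H]^m$, and then $\bar a_s$ and $\bar a_{s'}$ both have the type of $\bar a_t$. Hence $\sequence{a_\alpha}{\alpha\in H}$ is indiscernible.
\end{proof}

By Corollary \ref{cor:constants}, $T^\theta$ is a complete dependent theory of size $\theta$. So the Main Theorem follows from:

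\begin{thm}
Let $\theta$ be an infinite cardinal. For all cardinals $\kappa$ and limit ordinals $\delta\geq\omega$, $\kappa\to(\delta)_{T^\theta,1}$ iff $\kappa\to(\delta)_{\theta}^{<\omega}$.
\end{thm}

\begin{proof}
Right to left is Proposition \ref{prop:easy}. For the converse, suppose that $\cc$ witnesses $\kappa\not\to(\delta)_{\theta}^{<\omega}$, and let $X$ and $W$ be as in Section \ref{sec:coloring}. By Corollary \ref{cor:constants}, $M(W)$ is a substructure of a model of $T^\theta$. The set
\[
A=\set{(\cc_{\{\alpha\}},0)}{\alpha<\kappa}\subseteq X\times\{0\}
\]
has size $\kappa$, since $\cc_{\{\alpha\}}$ has height $\alpha$. A non-constant sequence of length $\delta$ from $A$ which is indiscernible in that model would be indiscernible for quantifier free formulas in $M(W)$. It would therefore give a good sequence, and by Theorem \ref{thm:nogood} there is none. Hence $\kappa\not\to(\delta)_{T^\theta,1}$.
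\end{proof}

\end{document}
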